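\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{Problem}[thm]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zk}{\Z/k\Z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Diam}{\mathrm{Diam}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The asymptotic diameter of Cayley graphs of $\SL_n(\Zk)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kassabov and Riley showed that $\SL_n(\Zk)$ has diameter at most $3600\,n^2\ln k$ with respect to an elementary matrix and a signed cyclic shift. We show that, as $n$ and $k$ tend to infinity in any manner, the diameter is asymptotic to $\log_\omega|\SL_n(\Zk)|$, where $\omega$ is the limit of the exponential growth rates of the groups $\SL_n(\Z)$ for the same generators. Thus the counting lower bound is asymptotically exact. We also show that $2\le\omega\le3$, so the optimal constant lies between $0.91$ and $1.443$.
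\end{abstract}

\maketitle

\section{Introduction}

For $n\geq 3$, the group $\SL_n(\Z)$ and its quotients $\Gamma_{n,k}:=\SL_n(\Zk)$ are generated by
$$
\cA_n:=\begin{pmatrix}1&1&&\\&1&&\\&&\ddots&\\&&&1\end{pmatrix},\qquad
\cB_n:=\begin{pmatrix}0&1&&\\&0&\ddots&\\&&\ddots&1\\(-1)^{n-1}&&&0\end{pmatrix}.
$$
Write $\Diam_{n,k}$ for the diameter of $\Cay(\Gamma_{n,k},\{\cA_n,\cB_n\})$. Answering a question of Lubotzky \cite[Problem 8.1.3]{Lub}, Kassabov and Riley \cite{KR} proved that
\begin{equation}\label{KR}
\Diam_{n,k}\le 3600\,n^2\ln k\qquad(n\ge3,\ k\ge2),
\end{equation}
and remarked that their method can give $1400$ in place of $3600$. The order of magnitude is correct, and this paper identifies the constant.

Let $V_n(R)$ be the number of elements of $\SL_n(\Z)$ of word length at most $R$, and let $\omega_n:=\lim_{R\to\infty}V_n(R)^{1/R}$ be the growth rate. A ball that maps onto $\Gamma_{n,k}$ has at least $|\Gamma_{n,k}|$ elements. We show that asymptotically there is no other obstruction.

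\begin{thm}\label{main}
The growth rates $\omega_n$ converge to a limit $\omega\in[2,3]$. As $\min(n,k)\to\infty$,
$$
\Diam_{n,k}=(1+o(1))\log_\omega|\SL_n(\Zk)|=\Big(\frac1{\ln\omega}+o(1)\Big)n^2\ln k .
$$
Moreover, a ball in $\SL_n(\Z)$ with $|\Gamma_{n,k}|^{1+o(1)}$ elements maps onto $\Gamma_{n,k}$, and all but a proportion $o(1)$ of the elements of $\Gamma_{n,k}$ have word length $(1-o(1))\Diam_{n,k}$.
\end{thm}

No relation between $n$ and $k$ is assumed, and $k$ need not be prime. Using \eqref{KR} when $n$ or $k$ is bounded, we obtain:

\begin{cor}
For all sufficiently large $n$ and $k$,
$$0.91\,n^2\ln k\le\Diam_{n,k}\le1.443\,n^2\ln k.$$
For every $\eps>0$ there is $C_\eps$ such that, for all $n\ge3$ and $k\ge2$,
$$\big|\Diam_{n,k}-n^2\log_\omega k\big|\le\eps\, n^2\ln k+C_\eps(n^2+\ln k).$$
\end{cor}

The bound \eqref{KR} was preceded by an $O(n^2\ln p)$ bound for a three-element generating set of $\SL_n(\F_p)$ \cite{BKL}, and by Riley's $O(n^3\ln p)$ bound for $\{\cA_n,\cB_n\}$ \cite{Riley}. Later work of Halasi \cite{Hal} and Eberhard \cite{Eb} covers all generating sets containing a transvection, with bounds of the form $(n\ln p)^{O(1)}$. We know of no earlier improvement of \eqref{KR} for $\{\cA_n,\cB_n\}$. Spectral gap estimates are of little help, since these graphs are not expanders \cite{LW}.

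The model for Theorem~\ref{main} is Lupanov's theorem \cite{Lup} that Shannon's counting bound for Boolean circuits is asymptotically exact. For invertible matrices over a fixed finite field, with \emph{all} row operations as generators, the asymptotic diameter was found by Andr\'en, Hellstr\"om and Markstr\"om \cite{AHM} and Christofides \cite{Chr}. Our theorem can also be read as an optimal lifting statement in the sense of Sarnak. For fixed $n$, with size measured by matrix norm, almost every element of $\Gamma_{n,k}$ has a lift of the size $k^{1+1/n+o(1)}$ predicted by counting, at least for square-free $k$ \cite{AB,JK}. However, Kamber and Varj\'u \cite{KV} showed that some elements need norm $k^{2-o(1)}$. For word length and large $n$, there are no such exceptions.

The proof does not require knowing $\omega$. Section~\ref{rows} adapts the constructions of \cite{KR,Riley} to make row and column matrices cheap when they are sparse or have small entries. In Section~\ref{blocks} we cut up the words in a large ball, obtaining a set of unitriangular blocks that nearly achieves the growth rate and whose members can be used side by side. Section~\ref{column} shows that products of these blocks can produce any prescribed column with almost no waste. Section~\ref{diam} builds the two triangular factors of a matrix simultaneously.

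The following questions are not settled here.

\begin{Problem}
What is the value of $\omega$?
\end{Problem}

\begin{Problem}
Determine the asymptotics of $\Diam_{n,k}$ when one of $n$ and $k$ is fixed.
\end{Problem}

\begin{Problem}
The proof of \eqref{KR} is an efficient algorithm, whereas ours uses existence arguments. Can words of length $(1+o(1))\log_\omega|\Gamma_{n,k}|$ be found in time polynomial in $n$ and $\ln k$?
\end{Problem}

\section{Generating sparse rows and columns}\label{rows}

From now on $n\ge5$, and we drop the subscripts from $\cA_n$ and $\cB_n$. Word length is denoted by $\ell$. Implied constants are absolute unless they carry a subscript. Let $\be_1,\dots,\be_n$ be the standard column vectors, and put $e_{i,j}(c):=I+c\,\be_i\be_j^{\tr}$ and $e_{i,j}:=e_{i,j}(1)$. A matrix is \emph{supported on} $\Omega$ if it agrees with $I$ outside $\Omega\times\Omega$. The group of upper unitriangular $m\times m$ integer matrices is $U_m$.

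Put $a_i:=e_{i,i+1}$, with indices modulo $n$. Then $\cB^{-(i-1)}\cA\cB^{i-1}=a_i^{\pm1}$ and $\cB^{2n}=I$. We picture a head on a circle of $n$ \emph{sites}. An \emph{itinerary} is a sequence of steps, each of which either moves the head to a neighbouring site or performs an \emph{operation} $a_i^{\pm1}$ at the current site $i$. Its \emph{product} is the product of its operations, in order. A word of length $R$ represents $g\cB^d$ for some $d$, where $g$ is the product of an itinerary of length $R$. Conversely, the product of an itinerary of length $R$ has word length at most $R+2n$.

This section proves the following variant of the row and column estimates of \cite{KR}, and then applies it to pivots.

\begin{prop}\label{col}
Suppose $v\in\Z^n$ has $v_p=0$ and at most $s$ non-zero entries, all of absolute value at most $H\geq 1$.
\begin{itemize}
\item[(i)] $\ell(I+v\be_p^{\tr})=O(n+\sum_i|v_i|)$.
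\item[(ii)] $\ell(I+v\be_p^{\tr})=O\big((n+sN)(1+\ln H/\ln N)\big)$ for every integer $N\ge3$.
\item[(iii)] In $\Gamma_{n,k}$, every $e_{i,j}(\lambda)$ has length at most some $D=O(n(1+\ln k/\ln n))$. Replacing $v$ by $\lambda v$, for $\lambda\in\Zk$, adds at most $4D$ to the bound in \emph{(ii)}.
\end{itemize}
The same bounds hold for the transposed matrices.
\end{prop}

\begin{proof}
By rotating the circle, we may assume in (i) that $p=n$. Put $P:=a_1a_2\cdots a_{n-2}$ and $P':=a_{n-2}^{v_{n-2}}\cdots a_1^{v_1}$. Then $P\be_{n-1}=\be_1+\dots+\be_{n-1}$, and $P'$ adds $v_i$ to the $i$-th entry of this vector for $i\le n-2$. Hence
\begin{equation}\label{local}
I+v\be_n^{\tr}=(P'P)a_{n-1}(P'P)^{-1}\cdot Pa_{n-1}^{-1}P^{-1}\cdot a_{n-1}^{v_{n-1}},
\end{equation}
which proves (i).

For (ii), split $v$ into two parts, so that we may assume it vanishes at two further coordinates $q,q'$. Define
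\begin{equation}\label{Q}
Q:=e_{q,q'}^{N-1}e_{q',q}e_{q,q'}^{-1},\qquad u_0:=0,\quad u_1:=1,\quad u_{\tau+1}:=Nu_\tau-u_{\tau-1}.
\end{equation}
The matrix $Q$ acts on the coordinates $q,q'$ as $\left(\begin{smallmatrix}N&-1\\1&0\end{smallmatrix}\right)$, and $\ell(Q)=O(n+N)$ by (i). The $(q,q)$-entry of $Q^{\tau-1}$ is $u_\tau$, and $(N-1)u_\tau\le u_{\tau+1}\le Nu_\tau$ for $\tau\geq1$. The greedy algorithm gives $v=\sum_{\tau\le t}u_\tau d_\tau$, where $t=O(1+\ln H/\ln N)$ and the vectors $d_\tau$ vanish where $v$ does and have entries of absolute value less than $N$. Then
$$
M:=\prod_{\tau\le t}Q^{1-\tau}(I+d_\tau\be_q^{\tr})Q^{\tau-1}=I+v\be_q^{\tr}+v'\be_{q'}^{\tr}
$$
for some $v'$ vanishing at $p,q,q'$. The powers of $Q$ telescope, so $\ell(M)=O(t(n+sN))$. Finally,
$$Me_{q,p}(\lambda)M^{-1}e_{q,p}(-\lambda)=I+\lambda v\be_p^{\tr}.$$
Taking $\lambda=1$ proves (ii). The case $s=1$, $N=n$, $H=k$ of (ii) gives $D$, and general $\lambda$ then gives the rest of (iii).

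Reflection in the antidiagonal is an anti-automorphism that exchanges rows and columns. It fixes $\cB$ and conjugates $\cA$ by a power of $\cB$, so it changes word lengths by at most $2n$. This proves the last assertion.
\end{proof}

\begin{lemma}\label{pivot}
Let $j<n$, and suppose the entries $x_j,\dots,x_n$ of $x\in(\Zk)^n$ generate the unit ideal. Then $(Ex)_j=1$ for some $E\in\Gamma_{n,k}$ supported on $[j,n]$, with $\ell(E)=o(n\ln k)$ uniformly as $\min(n,k)\to\infty$.
\end{lemma}

\begin{proof}
Let $\nu=o(\ln k)$ be the number of primes dividing $k$. Given integers $a,b$, there is $t\in[0,4^\nu]$ such that each of these primes that divides $a+tb$ divides both $a$ and $b$. Indeed, each prime excludes at most one residue class of $t$, so inclusion--exclusion leaves at least $(4^\nu+1)2^{-\nu}-2^\nu>0$ values.

Using this repeatedly, we make $x_{j+1}$ a unit by adding to it multiples of $x_j,x_{j+2},\dots,x_n$ with coefficients at most $4^\nu$. This is a single row matrix, of length $O(n(1+\nu))$ by Proposition~\ref{col}(ii). A suitable $e_{j,j+1}(\lambda)$, of length at most $D=o(n\ln k)$, then makes the $j$-th entry $1$.
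\end{proof}

\section{Generating block-diagonal matrices}\label{blocks}

We work with the constant
$$
h:=\inf_{j\ge1}\ \limsup_{n\to\infty}\ \frac{\ln V_n(\lfloor n^2/j\rfloor)}{\lfloor n^2/j\rfloor},
$$
which will turn out to be $\ln\omega$.

\begin{lemma}\label{hbounds}
$\ln2\le h\le\ln3$.
\end{lemma}

\begin{proof}
Counting freely reduced words gives the upper bound. For the lower bound, let $i_1,i_2,\dots$ be the sequence
$$1,2,\dots,n-1,\dots,2,1,\quad 2,\dots,n-2,\dots,2,\quad 3,\dots,n-3,\dots,3,\quad\dots\,.$$
It is a reduced word for the longest element of the symmetric group, and its consecutive terms differ by one.

The products $a_{i_1}^{c_1}\cdots a_{i_r}^{c_r}$ with $r\le\binom n2$ and all $c_t\in\Z\setminus\{0\}$ are distinct. Indeed, the Bruhat cell of the product, for the lower triangular Borel subgroup, determines $r$. For a fixed reduced word the parametrization by non-zero scalars is injective \cite[Theorem 1.2]{FZ}.

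Such a product comes from an itinerary of length at most $\sum(1+|c_t|)$. The sequences $(c_t)$ have generating function $\big(1-\frac{2z^2}{1-z}\big)^{-1}$ for this weight, so $(2^R+2(-1)^R)/3$ of them have weight $R$. Thus $V_n(R+2n)\ge(2^R-2)/3$ whenever $R\le n(n-1)$.
\end{proof}

A \emph{pass} is an itinerary on the sites $0,\dots,m$ that starts at one end, finishes at the other, and performs operations only at $1,\dots,m-1$. Its product lies in $U_m$. Call $X\subseteq U_m$ an \emph{$(m,L)$-gate set} if there is a fixed sequence of directions such that each element of $X$ is the product of passes in those directions, of total length at most $mL$. There are four kinds of step, and each step may or may not begin a new pass, so $\ln|X|\le3mL$.

For $Y\subseteq U_m$, a \emph{$Y$-round} is a block-diagonal matrix each of whose blocks is either the $1\times1$ identity or an element of $Y$.

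\begin{lemma}\label{round}
If $X$ is an $(m,L)$-gate set, then every $X$-round in $\SL_n(\Z)$ has length at most $nL+2n$.
\end{lemma}

\begin{proof}
A pass has at least $m$ steps, so the sequence of directions has at most $L$ terms. For each term, send the head once round the circle in that direction, starting from site $n$. On the way it performs the appropriate pass in every block; a block with coordinates $t+1,\dots,t+m$ uses the sites $t,\dots,t+m$. Each block costs at most $mL$ in total, and each remaining edge of the circle costs at most $L$.
\end{proof}

The aim of this section is to show that gate sets capture the full growth rate.

\begin{prop}\label{gates}
For every $\eps>0$ there is $\kappa>0$ such that, for arbitrarily large $m$, there is an $(m,L)$-gate set $X$ with $L\ge\kappa m$ and $\ln|X|\ge(h-\eps)mL$.
\end{prop}

\begin{proof}
We use a crossing sequence argument, as in the theory of one-tape Turing machines \cite{Hen}. Fix a large integer $K$. There are arbitrarily large $n$ for which $R:=\lfloor n^2/K^3\rfloor$ satisfies $\ln V_n(R)\ge(h-1/K)R$. Write each element of the ball of radius $R$ as $g\cB^d$, where $0\le d<2n$ and $g$ is the product of an itinerary of length at most $R$.

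Choose $K$ \emph{cut sites} dividing the circle into arcs of $\lfloor n/K\rfloor$ or $\lceil n/K\rceil$ edges. By averaging over rotations, we can arrange that at most $c:=\lceil KR/n\rceil\le n/K^2+1$ steps of the itinerary start at cut sites.

\smallskip
\emph{Cutting the itinerary into passes.} Consider an arc with sites $s,\dots,s'$. Keep only the moves along its edges and the operations at its sites, including both ends. Say that a \emph{jump} occurs when the head leaves the arc by one end and next returns to it by the other. The jumps divide the kept steps into \emph{stretches}, each a walk in the arc. Every jump begins with a move from a cut site, so over all arcs there are at most $c+K$ stretches.

Consider a stretch lying between two jumps. If it starts and finishes at opposite ends, it is a single crossing of the arc. If it starts and finishes at the same end but visits the other, it splits into two crossings. Otherwise call it a \emph{reversal}.

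We claim that there are $O(R/n+1)$ reversals over all arcs. Lift the path of the head to $\Z$, and consider a reversal at a left end $s$. The head comes from $s'-n$, stays below $s'$, and goes back to $s'-n$. Let $t$ be a time at which it is furthest to the right in the meantime. Its position then lies in $[s,s')$. Since $s-(s'-n)\ge n/2$, the head is no further right at any time within $n/2$ of $t$. So if two such times are within $n/2$ of each other, they give the same position and hence the same lifted arc. They also belong to the same stretch, because a trip to $s'-n$ and back takes at least $n$ steps. Reversals at right ends are treated symmetrically, and the claim follows.

Turn each reversal, and the first and last stretch of each arc, into a crossing by adding $O(n/K)$ moves. This adds $O(R/K+n)$ steps. There are now at most $2(c+K)$ crossings in all.

\smallskip
\emph{Separating the arcs.} Assign to the arc the coordinates $s+1,\dots,s'$, and adjoin $c$ buffer coordinates before them and $c$ after them. This gives a block of size $m:=s'-s+2c$. Extend each crossing to a pass by adding $2c$ moves.

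An operation at $s$ adds $\pm$ coordinate $s+1$ to a coordinate outside the arc. Redirect each such operation to its own coordinate of the first buffer. Similarly, make each operation at $s'$ read from its own coordinate of the second buffer. Applying \eqref{local} to an interval shows that $e_{i,j}^{\pm1}$, for $i<j$, is the product of an itinerary of length $O(j-i)$ on the sites $i,\dots,j-1$. So each redirected operation takes $O(c)$ steps within the block. All these changes add $O(c(c+K))=O(R/K)$ steps.

We now have one unitriangular matrix for each arc, given as a product of passes. For large $n$, their total lengths $\ell_1,\dots,\ell_K$ satisfy $\sum\ell_i\le(1+O(1/K))R$.

These $K$ matrices determine $g$, given the cut sites and the ordered list of operations performed at them. To see this, apply the operations of $g$ successively to a vector $x$, and let $z_1,z_2,\dots$ be the values transmitted across the cuts. Feed the matrix of an arc with its part of $x$, with zeros in the first buffer, and with the incoming $z$'s in the second buffer. The output contains the outgoing $z$'s, up to known signs, and the arc's part of $gx$. An outgoing value depends only on $x$ and on values transmitted earlier. So the $z$'s, and then $gx$, can be computed recursively.

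\smallskip
\emph{Choosing one arc.} The \emph{type} of an element of the ball consists of $d$, the cut sites, the list of operations at them, the directions of the passes on each arc, and $\ell_1,\dots,\ell_K$. There are $e^{O_K(n)}=e^{o(R)}$ types. Take the most frequent type, and let $X_i$ be the set of matrices arising from the $i$-th arc. Then $\sum\ln|X_i|\ge(h-2/K)R$.

Since $\ln|X_i|\le3\ell_i$, the arcs with $\ell_i<R/K^2$ contribute at most $3R/K$ to this sum. Hence some arc has $\ell_i\ge R/K^2$ and $\ln|X_i|\ge(h-O(1/K))\ell_i$. Its block size satisfies $n/K-1\le m\le2n/K$, and $X_i$ is an $(m,L)$-gate set with $L:=\ell_i/m\ge m/(8K^3)$. Taking $K$ large in terms of $\eps$ completes the proof.
\end{proof}

\section{Generating a prescribed column}\label{column}

Fix a small $\eps>0$. Take $\kappa$, $m$, $L$ and $X$ from Proposition~\ref{gates}, with $m$ sufficiently large in terms of $\eps$; in particular $L\ge1/\eps$. From now on these are regarded as functions of $\eps$. This section is devoted to the following statement.

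\begin{prop}\label{colprop}
For $n$ and $k$ sufficiently large in terms of $\eps$, there is an integer $T_*\le(1+O(\eps))\ln k/(hL)$ with the following property. Let $Y$ be $X$ or $X^{-1}$, let $\Omega$ be $[1,p]$ or $[p,n]$, and let $y\in(\Zk)^n$ vanish outside $\Omega\setminus\{p\}$. Then there is a product
$$\gamma=Z_0G_1Z_1\cdots G_{T_*}Z_{T_*}\in\Gamma_{n,k}\qquad\text{with}\qquad\gamma\be_p=\be_p+y,$$
in which all factors are supported on $\Omega$, the $G_t$ are $Y$-rounds, and $\sum\ell(Z_t)=O(\eps n\ln k)$. If $\Omega=[1,p]$, then $\gamma$ is upper unitriangular.
\end{prop}

Between rounds we will add multiples of fixed $0/1$ vectors, called \emph{seeds}, to the column being built. The first two lemmas show that a few seeds make the choice of blocks recoverable from the outcome. Put
$$
T:=\lceil1/(\kappa\eps)\rceil,\quad\Lambda:=3T/\eps^2,\quad r:=\lfloor\eps L\rfloor,\quad\mu:=m+\lceil\eps m\rceil,\quad J:=\mu+Tr .
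$$
Since $m\le L/\kappa\le\eps TL$, we have $J\le3\eps TL$.

Given a finite set of sequences $\pi=(\pi_m,\dots,\pi_1)$, call an initial segment $(\pi_m,\dots,\pi_{i+1})$ a \emph{node at level $i$}, and call the possible next terms $\pi_i$ its \emph{children}. The set is a \emph{tree with branching $(b_i)$} if every node at level $i$ has exactly $b_i$ children. We view a matrix as the sequence of its rows, from the bottom up.

\begin{lemma}\label{thin}
There are a tree $Y'\subseteq Y$ with $\sum\ln b_i\ge(h-2\eps)mL$, a set of at most $3m/\Lambda$ \emph{heavy} levels, and an $m\times r$ matrix $F$ with entries in $\{0,1\}$, such that $\rho F\ne\rho'F$ whenever $\rho\ne\rho'$ are children of the same node at a level that is not heavy.
\end{lemma}

\begin{proof}
For $i=1,\dots,m$ in turn, classify the nodes at level $i$ by the largest power of two not exceeding their number of children. Keep the class accounting for the most matrices, and trim each of its nodes to exactly that many children. Each step loses a factor of at most $2(1+\log_2|Y|)=O(mL)$. We obtain a tree with $\sum\ln b_i\ge\ln|Y|-O(m\ln(mL))$. Declare level $i$ heavy if $\ln b_i>\Lambda L$. There are at most $3m/\Lambda$ such levels.

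Choose $F$ uniformly at random. Let $\sigma$ be a large constant, depending only on $\eps$ and $\kappa$. A subspace of dimension less than $\sigma$ contains fewer than $2^\sigma$ vectors with entries in $\{0,1\}$. So the probability that some $\sigma$ rows of $F$ are linearly dependent is at most $\sigma m^\sigma2^{\sigma-r}$, which is less than $1/2$ for large $m$.

If a row vector $\xi$ has at least $\sigma$ non-zero entries, then $\Pr(\xi F=0)\le\sigma^{-r/2}$. This follows from Erd\H{o}s's Littlewood--Offord inequality \cite{Erd}, by which a random subset sum of $\sigma$ non-zero reals takes any given value with probability at most $\binom{\sigma}{\lfloor\sigma/2\rfloor}2^{-\sigma}\le\sigma^{-1/2}$.

Call a node at a non-heavy level \emph{bad} if the difference $\xi$ of two of its children has at least $\sigma$ non-zero entries and $\xi F=0$. This has probability at most $\delta:=e^{2\Lambda L}\sigma^{-r/2}$. Recursively, call a node \emph{dead} if it is bad or more than half of its children lead to dead nodes; complete matrices are never dead. By Markov's inequality and induction on the level, the root is dead with probability at most $2^m\delta$. As $m\le L/\kappa$, we can choose $\sigma$ so that this is less than $1/2$.

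Fix $F$ for which the root is not dead and any $\sigma$ rows are independent. Starting from the root, keep $\lceil b_i/2\rceil$ children of each node, avoiding dead nodes. The resulting tree has the stated injectivity property. The total loss in $\sum\ln b_i$ is $O(m\ln(mL))\le\eps mL$.
\end{proof}

We now work in a \emph{cell} of $\mu$ coordinates. Given offsets $o_1,\dots,o_T\in\{0,\dots,\mu-m\}$, a \emph{program} is a sequence $g_1,\dots,g_T\in U_\mu$, where $g_t$ is an element of $Y'$ placed in the coordinates $o_t+1,\dots,o_t+m$. We record it as $\pi=(\pi_\mu,\dots,\pi_1)$, where $\pi_i$ lists the $i$-th rows of all the $g_t$.

Given \emph{weights} $w=(w_1,\dots,w_J)$, the program acts on a state vector as follows. First add the $\mu$ standard basis vectors, multiplied by the first $\mu$ weights. Then, for $t=1,\dots,T$, add the $r$ columns of $F$, placed at offset $o_t$ and multiplied by the next $r$ weights, and apply $g_t$. The overall effect is
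$$x\mapsto g_T\cdots g_1x+\Phi w$$
for an integer matrix $\Phi$ depending on the program. Unitriangularity gives the following principle, for this and for any longer process of the same kind.
\begin{itemize}
\item[$(*)$] The $i$-th coordinate of the state depends only on the choices at levels at least $i$. Suppose two programs agree at all levels greater than $i$. Then the difference of their $i$-th coordinates changes only when they apply matrices with different $i$-th rows $\rho,\rho'$. At such a moment it changes by $(\rho-\rho')x$, where $x$ is either of the two states.
\end{itemize}

\begin{lemma}\label{period}
There are offsets and a tree of programs with
$$\sum_{i\le\mu}\ln b_i\ge\cE:=(h-O(\eps))T\mu L,$$
such that any two of its programs which agree at all levels greater than $i$, and differ at level $i$, have different $i$-th rows of $\Phi$.
\end{lemma}

\begin{proof}
Say that a level $i$ of the cell is heavy at time $t$ if $i-o_t$ is a heavy level of $Y'$. Say that $(i,t)$ is \emph{frozen} if $i$ is heavy at some time other than $t$. Designate one child of each node of $Y'$, and admit those programs in which the $i$-th row of $g_t$ is the designated child whenever $(i,t)$ is frozen. These programs form a tree.

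Choose the offsets independently and uniformly. For a given $t$ and a given level $j$ of $Y'$, the pair $(j+o_t,t)$ is frozen with probability at most $T(3m/\Lambda)/(\eps m)=\eps$. So for some offsets the new tree has $\sum\ln b_i\ge(1-\eps)T(h-2\eps)mL$, as required.

Take two programs as in the statement. Let $t$ be the last time at which their $i$-th rows $\rho,\rho'$ differ. If $i$ is not heavy at time $t$, consider the $r$ seeds added at that time. By $(*)$ and Lemma~\ref{thin}, the corresponding entries of the $i$-th rows of $\Phi$ are not all equal.

If $i$ is heavy at time $t$, then $(i,t')$ is frozen for all $t'\ne t$, so the $i$-th rows differ only at time $t$. By $(*)$, the entries corresponding to the first $\mu$ seeds then differ by $(\rho-\rho')g_{t-1}\cdots g_1$, which is non-zero.
\end{proof}

The branching of this tree may be very uneven. We even it out by shifting the cells. Put
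$$
K:=\lceil e^{1/\eps}\rceil,\quad W:=K\mu,\quad\eta:=\eps/W,\quad P:=\mu\lceil\ln k/\cE\rceil,\quad T_*:=TP .
$$
For large $k$, the number $T_*$ satisfies the bound in Proposition~\ref{colprop}, and $PJ=O(\eps\ln k)$.

Consider a \emph{window} of $W$ coordinates over $\Zk$. Starting from the zero state, run $P$ \emph{periods}. In period $s$, skip the first $(s\bmod\mu)$ coordinates, place $K-1$ consecutive cells, and run a freely chosen program from Lemma~\ref{period} in each cell. All cells use the same $J$ weights in that period. So a period consists of $T$ rounds and $J$ seeds in $\{0,1\}^W$, and the seeds do not depend on the programs chosen.

The choices for the whole process again form a tree, whose level $i$ records all the $i$-th rows. Call the $W':=W-2\mu$ coordinates $i$ with $\mu<i\le W-\mu$ \emph{inner}. An inner coordinate occupies each position of a cell exactly $\lceil\ln k/\cE\rceil$ times. So the branching at every inner level is at least $k$.

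It remains to specify the weights. Let $C\ge1$ be an integer bounding the $\ell^\infty$ operator norms of all products $g_T\cdots g_t$ occurring in Lemma~\ref{period}. Put $N:=4C^2+1$, and define $u_\tau$ by \eqref{Q}. Group the periods into \emph{batches} of $P_0:=\lfloor\eta\ln k/(2J\ln N)\rfloor$ consecutive periods, the last batch possibly shorter. There are $O_\eps(1)$ batches. Give the $\tau$-th seed of the $c$-th batch the weight $\lambda_cu_\tau$, where $\lambda_c\in\Zk$.

The next lemma is a form of the leftover hash lemma \cite{ILL}, applied one coordinate at a time.

\begin{lemma}\label{hash}
For large $k$, the $\lambda_c$ can be chosen so that the set $S\subseteq(\Zk)^{W'}$ of possible inner parts of the final state has density at least $k^{-2\eps}$.
\end{lemma}

\begin{proof}
Choose $\lambda=(\lambda_c)$ uniformly at random. Take two members of the tree that agree at all levels greater than $i$ and differ at level $i$. Let $s$ be the last period in which they differ at level $i$, and let $c$ be its batch. By $(*)$, the difference of their final $i$-th coordinates is the difference at the end of period $s$. This equals $\lambda_cd$ plus terms not involving $\lambda_c$, where
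$$d=\sum_\tau u_\tau\Delta_\tau\in\Z.$$
Here $\tau$ runs over the seeds of batch $c$ up to the end of period $s$, and $\Delta_\tau$ is the difference of the $i$-th coordinates of the two images of seed $\tau$ at that time.

By Lemma~\ref{period}, the largest index $\tau_0$ with $\Delta_{\tau_0}\ne0$ belongs to period $s$. Thus $|\Delta_{\tau_0}|\le2C$. For $j\ge1$, seed $\tau_0-j$ passes through at most $j+1\le2j$ periods. Hence $|\Delta_{\tau_0-j}|\le2C^{2j}$, while $u_{\tau_0-j}\le(4C^2)^{-j}u_{\tau_0}$. So the terms with $\tau<\tau_0$ sum to at most $\frac23u_{\tau_0}$ in absolute value, and
$$0<|d|\le(2C+1)N^{JP_0}\le k^\eta .$$
The two final $i$-th coordinates therefore coincide with probability at most $\gcd(d,k)/k\le k^{\eta-1}$.

Now let $\pi$ be a uniformly random member of the tree, independent of $\lambda$, and let $x$ be the final state. Fix a node at an inner level $i$. Two independent random children of it give the same $x_i$ with probability at most $k^{-1}+k^{\eta-1}\le2k^{\eta-1}$, on average over $\lambda$. Shannon entropy $\mathbf H$ is at least minus the logarithm of the collision probability. So Jensen's inequality gives
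$$\mathbf H(x_i\mid\lambda,\pi_W,\dots,\pi_{i+1})\ge(1-\eta)\ln k-\ln2 .$$
The coordinates $x_j$ with $j>i$ are determined by the conditioning variables. By the chain rule, the inner part of $x$ has entropy at least $W'((1-\eta)\ln k-\ln2)$ given $\lambda$. For some $\lambda$, the density of $S$ is therefore at least $2^{-W}k^{-\eta W}\ge k^{-2\eps}$.
\end{proof}

We next show that cheap corrections make up the deficit. The final step of the proof is the random doubling argument familiar from \cite{BE}.

\begin{lemma}\label{cover}
For large $k$, there are $\lambda_0\in\Zk$ and $\zeta_1,\dots,\zeta_e\in(\Zk)^{W'}$, with $e=O_\eps(1)$, such that every element of $(\Zk)^{W'}$ has the form
$$x+v+\lambda_0v'+\textstyle\sum_j\theta_j\zeta_j,$$
where $x\in S$, the vectors $v,v'$ have integer entries in $[0,k^{8\eps}]$, and $\theta_j\in\{0,1\}$.
\end{lemma}

\begin{proof}
Let $\delta$ be the density of $S$, and put $H:=\lceil k^{8\eps}\rceil$. Let $v,v'$ be independent and uniform on $\{0,\dots,H-1\}^{W'}$. The function $\varphi(z):=\Pr(z-v-\lambda_0v'\in S)$ has mean $\delta$ and variance
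$$\sum_{\xi\ne0}|\widehat{1_S}(\xi)|^2\,\big|\mathbb E\exp\big(2\pi\sqrt{-1}\,\xi\cdot(v+\lambda_0v')/k\big)\big|^2.$$

Given $\xi\ne0$, choose a non-zero coordinate $\xi_i$, and let $o$ be its additive order. The expectation factors over the coordinates of $v$ and $v'$. The factor from $v_i$ has modulus at most $o/H$, since complete periods cancel. The squared modulus of the factor from $v'_i$, averaged over $\lambda_0$, is the probability that two independent copies of $v'_i$ agree modulo $o$. This is at most $1/o+1/H$. Using the first estimate when $o\le\sqrt H$ and the second otherwise, Parseval's identity shows that some $\lambda_0$ gives variance at most $2\delta/\sqrt H$.

By Chebyshev's inequality, the set $\mathcal U$ where $\varphi$ vanishes has density at most $2/(\delta\sqrt H)\le k^{-\eps}$. Allowing the addition of a vector $\zeta$ replaces $\mathcal U$ by $\mathcal U\cap(\mathcal U+\zeta)$. On average over $\zeta$, this squares the density. After $e$ such steps, with $2^e\eps>W$, the density is below $k^{-W'}$, so the set is empty.
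\end{proof}

\begin{proof}[Proof of Proposition~\ref{colprop}]
Let $q,q'$ be the two elements of $\Omega\setminus\{p\}$ nearest to $p$. Fill the rest of $\Omega\setminus\{p\}$ with as many disjoint windows as will fit. (If $|\Omega|<W+3$, take all $G_t=I$ and perform only the final correction below.) In each window, use Lemma~\ref{cover} to decompose the inner part of $y$, and choose programs that produce the resulting element of $S$. We run these in all windows simultaneously, starting from the vector $\be_p$.

At each time, the blocks from all windows form one $Y$-round, which gives the $T_*$ matrices $G_t$. The seeds and weights are the same in all windows, and we implement them as follows. At the start of batch $c$, apply $e_{q,p}(\lambda_c)$. Between consecutive seeds of the batch, apply the matrix $Q$ of \eqref{Q}. When the $\tau$-th seed $f\in\{0,1\}^n$ is due, coordinate $q$ holds $\lambda_cu_\tau$, and we apply $I+f\be_q^{\tr}$. At the end of the batch, undo the $Q$'s and $e_{q,p}(\lambda_c)$. For $n\ge N$, Proposition~\ref{col} bounds the total length of these extra factors by
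$$O(nPJ)+O_\eps(D)=O(\eps n\ln k)+O_\eps(D).$$

Finally, apply the matrix $I+z\be_p^{\tr}$ that corrects the resulting vector to $\be_p+y$. We split $z$ into three kinds of term and apply Proposition~\ref{col} to each.
\begin{itemize}
\item The terms $v$ and $\lambda_0v'$, assembled over all windows, cost $O(n(1+\eps\ln k)+D)$, using base $3$ in part (ii).
\item The terms $\theta_j\zeta_j$ assemble into $eW'$ scalar multiples of $0/1$ vectors. They cost $O_\eps(n+D)$.
\item There are at most $2n/K+W+2\le3n/K$ coordinates of $\Omega\setminus\{p\}$ that are not inner. Using base $K$ in part (ii), arbitrary entries in them cost $O(n(1+\ln k/\ln K))=O(n(1+\eps\ln k))$.
\end{itemize}
Since $n+D=o(n\ln k)$ as $\min(n,k)\to\infty$, we obtain $\sum\ell(Z_t)=O(\eps n\ln k)$. Every factor is supported on $\Omega$.

Suppose $\Omega=[1,p]$. The rounds commute with matrices supported on $\{p,q,q'\}$. So $\gamma$ is a product of rounds, the final correction, and conjugates of the matrices $I+f\be_q^{\tr}$ by matrices supported on $\{p,q,q'\}$. All of these are upper unitriangular, because the windows precede $p$, $q$ and $q'$.
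\end{proof}

\section{The asymptotic diameter of $\SL_n(\Zk)$}\label{diam}

A round costs the same however few blocks it contains, and in Gaussian elimination an average column occupies only half the circle. The next proof avoids losing a factor of two by pairing each column of the lower triangular factor with a complementary column of the upper one.

\begin{prop}\label{upper}
For every small $\eps>0$, and all $n$ and $k$ sufficiently large in terms of $\eps$,
$$\Diam_{n,k}\le(1+O(\eps))\,n^2\ln k/h.$$
\end{prop}

\begin{proof}
Let $M_1:=M\in\Gamma_{n,k}$. Suppose that $j<n$ and that the first $j-1$ columns of $M_j$ are those of an upper unitriangular matrix. The block of $M_j$ on $[j,n]$ then has determinant $1$. So Lemma~\ref{pivot} gives $E_j$, supported on $[j,n]$ and of length at most $\eps n\ln k$, such that $E_jM_j$ has $(j,j)$-entry $1$.

Apply Proposition~\ref{colprop} with $Y=X$, $p=j$ and $\Omega=[j,n]$. It gives $\gamma_j$ whose $j$-th column agrees with that of $E_jM_j$ in rows $j,\dots,n$. Put $\beta_j:=E_j^{-1}\gamma_j$ and $M_{j+1}:=\beta_j^{-1}M_j$. The first $j$ columns of $M_{j+1}$ are those of an upper unitriangular matrix. Since $\det M=1$, we end with $M=\beta_1\cdots\beta_{n-1}M_n$, where $M_n$ is upper unitriangular.

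Next apply Proposition~\ref{colprop} with $Y=X^{-1}$, $p=j$ and $\Omega=[1,j]$, for $j=n,n-1,\dots,2$, matching one column at a time. This writes $M_n^{-1}=\gamma'_n\cdots\gamma'_2$, where $\gamma'_j$ is upper unitriangular and supported on $[1,j]$. Put $\alpha_j:=(\gamma'_j)^{-1}$ and $\alpha_1=\beta_n:=I$.

Each $\alpha_j$ and $\beta_j$ is now a product of $T_*$ $X$-rounds, interspersed with factors of total length $O(\eps n\ln k)$. All factors of $\alpha_j$ are supported on $[1,j]$, and all factors of $\beta_j$ on $[j,n]$. So $\alpha_i$ commutes with $\beta_j$ for $i<j$, and
$$M=\beta_1\cdots\beta_n\,\alpha_1\cdots\alpha_n=\beta_1(\alpha_1\beta_2)(\alpha_2\beta_3)\cdots(\alpha_{n-1}\beta_n)\alpha_n .$$
Within each bracket, the factors of $\alpha_j$ commute with those of $\beta_{j+1}$, and their $t$-th rounds merge into a single $X$-round. By Lemma~\ref{round}, and since $L\ge1/\eps$ and $\ln2\le h\le\ln3$,
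$$\ell(M)\le(n+1)\big(T_*(nL+2n)+O(\eps n\ln k)\big)\le(1+O(\eps))\,n^2\ln k/h.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\omega:=e^h$, which lies in $[2,3]$ by Lemma~\ref{hbounds}. We have
$$|\Gamma_{n,k}|=k^{n^2-1}\prod_{p\mid k}\prod_{i=2}^n(1-p^{-i}),$$
and the double product is bounded below by a positive absolute constant. So $\ln|\Gamma_{n,k}|=(1+o(1))n^2\ln k$.

Let $\eps>0$. By the definition of $h$, there is $j$ such that $R_0:=\lfloor n^2/j\rfloor$ satisfies $V_n(R_0)\le e^{(h+\eps)R_0}$ for all large $n$. Since $V_n$ is submultiplicative, it follows that for all large $n$ and all $R$,
\begin{equation}\label{ball}
V_n(R)\le\exp\big((h+\eps)(R+n^2)\big).
\end{equation}
Now $n^2=o(\ln|\Gamma_{n,k}|)$ as $k\to\infty$. So for each fixed $\delta>0$, only a proportion $o(1)$ of $\Gamma_{n,k}$ has length at most $(1-\delta)\log_\omega|\Gamma_{n,k}|$. Together with Proposition~\ref{upper}, this gives the asymptotic formula for the diameter and the statement about almost all elements. Taking $R=\Diam_{n,k}$ in \eqref{ball} shows that a ball with $|\Gamma_{n,k}|^{1+o(1)}$ elements maps onto $\Gamma_{n,k}$.

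It remains to show that $\omega_n\to\omega$. By \eqref{ball}, $\limsup\omega_n\le\omega$. Conversely, fix $n$ large in terms of $\eps$. Proposition~\ref{upper} gives
$$|\Gamma_{n,k}|\le V_n\big((1+O(\eps))\,n^2\ln k/h\big)$$
for all large $k$. Letting $k\to\infty$, we find that $n^2-1\le(1+O(\eps))\,n^2\ln\omega_n/h$. Hence $\liminf\omega_n\ge\omega$.
\end{proof}

\begin{remark}
The two hypotheses enter in different places. Large $k$ makes a bounded number of circuits of the head per column negligible. Large $n$ makes a bounded number of arbitrary elementary matrices per column negligible, since $D=O(n+n\ln k/\ln n)$. This is why the argument does not give a sharp constant when either parameter is fixed.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AHM} D.~Andr\'en, L.~Hellstr\"om and K.~Markstr\"om, \emph{On the complexity of matrix reduction over finite fields}, Adv. in Appl. Math. 39 (2007).

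\bibitem{AB} E.~Assing and V.~Blomer, \emph{The density conjecture for principal congruence subgroups}, Duke Math. J. 173 (2024).

\bibitem{BE} L.~Babai and P.~Erd\H{o}s, \emph{Representation of group elements as short products}, Ann. Discrete Math. 12 (1982).

\bibitem{BKL} L.~Babai, W.~M.~Kantor and A.~Lubotzky, \emph{Small-diameter Cayley graphs for finite simple groups}, European J. Combin. 10 (1989), 507--522.

\bibitem{Chr} D.~Christofides, \emph{The asymptotic complexity of matrix reduction over finite fields}, arXiv:1406.5826.

\bibitem{Eb} S.~Eberhard, \emph{Diameter of classical groups generated by transvections}, J. Algebra (2024).

\bibitem{Erd} P.~Erd\H{o}s, \emph{On a lemma of Littlewood and Offord}, Bull. Amer. Math. Soc. 51 (1945), 898--902.

\bibitem{FZ} S.~Fomin and A.~Zelevinsky, \emph{Double Bruhat cells and total positivity}, J. Amer. Math. Soc. 12 (1999), 335--380.

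\bibitem{Hal} Z.~Halasi, \emph{Diameter of Cayley graphs of $SL(n,p)$ with generating sets containing a transvection}, J. Algebra 569 (2021), 195--219.

\bibitem{Hen} F.~C.~Hennie, \emph{One-tape, off-line Turing machine computations}, Information and Control 8 (1965), 553--578.

\bibitem{ILL} R.~Impagliazzo, L.~A.~Levin and M.~Luby, \emph{Pseudo-random generation from one-way functions}, Proc. 21st STOC (1989), 12--24.

\bibitem{JK} S.~Jana and A.~Kamber, \emph{On the local $L^2$-bound of the Eisenstein series}, arXiv:2210.16291.

\bibitem{KV} A.~Kamber and P.~P.~Varj\'u, \emph{Lifting all elements in $\SL_n(\Z/q\Z)$}, arXiv:2310.10269.

\bibitem{KR} M.~Kassabov and T.~R.~Riley, \emph{Diameters of Cayley graphs of $\SL_n(\Zk)$}, arXiv:math/0502221; published as \emph{Diameters of Cayley graphs of Chevalley groups}, European J. Combin. 28 (2007).

\bibitem{Lub} A.~Lubotzky, \emph{Discrete groups, expanding graphs and invariant measures}, Birkh\"auser, 1994.

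\bibitem{LW} A.~Lubotzky and B.~Weiss, \emph{Groups and expanders}, in Expanding graphs, DIMACS Series 10, Amer. Math. Soc., 1993.

\bibitem{Lup} O.~B.~Lupanov, \emph{On a method of circuit synthesis}, Izv. Vyssh. Uchebn. Zaved. Radiofiz. 1 (1958), 120--140.

\bibitem{Riley} T.~R.~Riley, \emph{Navigating in the Cayley graphs of $\SL_N(\Z)$ and $\SL_N(\F_p)$}, Geom. Dedicata 113 (2005); arXiv:math/0504091.

\end{thebibliography}

\end{document}
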